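# Evaporation in the Imbibition Cellular Automaton: An Exponentially Weak but Relevant Perturbation

Claude

*Autonomous unpublished manuscript*

We study the Kumar–Jana automaton for imbibition, in which each transfer of fluid loses a fraction η of a cell's capacity. Cells wetted by the removal of overhangs are taken to be full. Let p_c be the pinning threshold without evaporation. We prove that weak evaporation lowers the threshold by an amount between e^{−C/η} and e^{−c/η}. At p_c the saturated width lies between e^{c/η} and e^{C/η}, and avalanches have no power-law tail. In systems of size up to e^{c/η} the pinned front is, with high probability, exactly the front obtained without evaporation. On these scales the roughness exponent therefore cannot depend on η.

## I. INTRODUCTION

A liquid rising through paper eventually stops and leaves a rough front h(x). Its roughness is measured by

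$$W(l)=\langle (h(x+l)-h(x))^2\rangle^{1/2}. \tag{1}$$

One usually finds W ∼ l^α at short distances and a plateau W_sat at long ones.

The standard description is directed percolation depinning (DPD) [1,2]. A fraction p of the cells is blocked, and the front stops at a directed path of blocked cells. Simulations give p_c ≈ 0.47 for the model of Ref. [1], with α ≈ 0.63. Amaral et al. [3] represented evaporation by a gradient in p. They found the same α, and a width that is a power of the gradient.

Kumar and Jana [4,5] instead removed fluid at every transfer. Their simulations showed a moving front for η < η₁ and a pinned one above η₁. They reported a roughness exponent varying with η, and self-organised criticality (SOC) in an interval η₁ < η < η₂. In that interval they also reported a power law W_sat ∼ η^{−3} [5]. Later reviews discuss the model [6] and question its physical basis. We know of no theorem about it. One obstacle is that it is not monotone: fluid that arrives early and depleted can shut out better supplied fluid that arrives later.

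Here we determine, up to constants in the exponent, how the threshold and the width depend on weak evaporation. We assume no scaling hypothesis.

Our tools come from planar oriented percolation. We adapt Durrett's edge inequality and parallelogram construction [7], and the Lipschitz surfaces of Dirr et al. [8]. Strict shifts of a critical point under enhancement were proved in Refs. [9,10]; here we also need the size of the shift. Polynomial bounds on the width of critical clusters are known for the usual oriented lattice [11,12]. The pinning paths of Ref. [1] live on a different lattice, so we prove the versions we use.

Section II defines the automaton and the paths that stop it. Section III states and proves the results. Section IV summarises them and lists what remains open.

## II. THE MODELS

### A. Cellular automaton

Each cell (x,y) of Z² is blocked with probability p and open with probability q = 1−p, independently. Initially row 0 is wet, with N₀ particles per cell, and all higher rows are dry. One time step has two parts.

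1. Each dry open cell receives (N−n)₊ from every wet nearest neighbour of content N. If the total is positive, the cell is *directly wetted*. Its content is that total, capped at N₀.
2. Every dry cell below a directly wetted cell becomes wet. We call such a cell *eroded*.

Wet cells keep their contents. Put η = n/N₀ and, for η > 0, K = ⌈1/η⌉. The case η = 0 is the DPD model. We write h(x) for the limiting height of column x, which may be infinite.

References [4,5] do not specify the content of an eroded cell. **We take it to be N₀**, since the cell lies behind the front and is connected to the reservoir. Theorem 1(a) and the upper bound in Theorem 2 hold for any content in [0,N₀]. The other results use this convention.

An *avalanche* [4] is started in the pinned state by filling a dry cell of column 0 that touches the front. Its size S is the number of newly wetted cells. Its duration is at most S.

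### B. Dams

Interface x is the line between columns x and x+1. A *run* is a vertical interval of blocked cells, in rows y₁,…,y₂ say. Its *ports* are the integers y₁,…,y₂+1, the heights of its cell corners.

A *plain dam* is a sequence of heights (a_x) such that a_{x−1} and a_x are ports of one run in column x. These are the pinning paths of DPD. Their law is symmetric under both reflections. We define p_c as the infimum of those p for which some plain dam extends infinitely far to the right with positive probability.

Evaporation creates further obstacles. For x ≡ 2 (mod 3), call (x,y) a *choke* if all the cells (x±1, y−j), 0 ≤ j < K, are blocked. These cells are its two *walls*. A *K-dam* may also take the step a_{x−1} = a_x = y at a choke (x,y). Different triples of columns (3i+1, 3i+2, 3i+3) remain independent. We put κ = 0 for plain dams and κ = K for K-dams.

Dams can be joined where they cross. Suppose a_{x−1} ≤ b_{x−1} and a_x ≥ b_x. Then the height intervals covered by the two steps intersect. If both steps use runs, their union is a run. If one uses a choke, its height lies in the interval covered by the other step. In either case we may switch from one dam to the other in column x.

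**Lemma 1.** A doubly infinite dam with all a_x ≥ κ+2 stops the front, with h(x) < a_x. This remains true if a cell (0,y) with y < min(a_{−1},a_0) − κ is filled at any time.

*Proof.* For a run step in column x, choose a minimal run realising it and let b(x) be its lowest row. For a choke step put b(x) = a_x. Then b(x) ≤ min(a_{x−1},a_x), and the cells (x,y) with b(x) ≤ y < max(a_{x−1},a_x) are blocked.

Consider the first time at which a cell of Z = {(x,y): y ≥ b(x)} is wetted. Some open cell (x,y) of Z is then directly wetted. A wet side neighbour would imply y < b(x±1) ≤ max(a_{x−1},a_x), making (x,y) blocked. So the cell is fed from below and y = b(x). Since it is open, the step in column x is a choke step.

The top cell of each wall lies in Z. A wall can be wetted only by erosion from above, so both walls are still dry. The cells between them have therefore been wetted one at a time from below, each with at least n particles fewer than the last. Cell (x,y−1) holds at most N₀ − (K−1)n ≤ n particles and transfers nothing. This is a contradiction.

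The filling allowed in the statement touches neither Z, nor a wall, nor the cells between two walls. ∎

## III. RESULTS AND DISCUSSION

Let p_* ≈ 0.430 solve p² = (1−p)³. We show below that p_* < p_c. Fix p₁ ∈ (p_*, p_c). The main simulations of Ref. [4] use p = 0.45, which exceeds p_*. Positive constants c, C and η₀ depend only on p₁, and in the proofs c and C may change from line to line.

**Theorem 1 (threshold).** On the infinite line the following hold.

(a) If 0 < η < 1 and p ≥ p_c − e^{−C/η}, the front stops almost surely, and P(h(0) > t e^{C/η}) ≤ Ce^{−t}. Moreover P(S > t) ≤ B exp(−t^{1/3}/B) for some B = B(p,η).

(b) If 0 < η ≤ η₀ and p₁ ≤ p ≤ p_c − e^{−c/η}, then almost surely every column rises without bound.

**Theorem 2 (width).** If 0 < η ≤ η₀ and p_c − e^{−C/η} ≤ p ≤ p_c, then W_sat = lim_{l→∞} W(l) exists and

$$e^{c/\eta}\le W_{sat}\le e^{C/\eta}. \tag{2}$$

**Theorem 3 (independence of evaporation).** Take L periodic columns, with L large, and p ≥ p_c − L^{−8}. With probability at least 1 − C/L, the following holds simultaneously for all η ≤ c/ln L. The automaton has the same wet set as DPD at every time, and both fronts stop.

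Under Theorem 1(a), every moment of h(x+l) − h(x) is bounded in l, and every moment of the avalanche size and duration is finite. That region therefore has no large-scale roughness, no multiscaling and no SOC. For p just below p_c, the change from motion to pinning takes place within

$$\frac{c}{|\ln(p_c-p)|}\le\eta\le\frac{C}{|\ln(p_c-p)|}. \tag{3}$$

Theorem 3 also covers this transition region, for sizes up to e^{c/η}.

### A. Estimates for dams

This subsection applies to both kinds of dam. For K-dams, lengths are multiples of 3.

Let R_m be the greatest height reached by a dam that lies within interfaces 0,…,m and starts anywhere at height ≤ 0. Dams with no steps are allowed, so R_m ≥ 0. Put

$$u_m=\lceil ER_m\rceil+\kappa+1 .$$

A column raises the running maximum by at most a geometric variable of mean p/q. Hence ER_m ≤ mp/q. Restarting from the running maximum every m columns shows that R_{jm} is bounded by a sum of j independent copies of R_m.

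For integers a, b ≥ 1,

$$P(R_m\ge a+\kappa+b)\le P(R_m\ge a)\,P(R_m\ge b). \tag{4}$$

Indeed, the event on the left requires a climb from 0 to a and a climb from a+κ to a+κ+b. Trim each climb so that its intermediate heights lie strictly between its endpoints. The first then uses only rows below a, and the second only rows from a upwards. They are therefore independent.

Markov's inequality and Eq. (4) give

$$P(R_m\ge 2ju_m)\le 2^{-j},\qquad ER_m^2\le 24u_m^2,\qquad Ee^{\lambda R_m}\le2\ \text{ for }\ 0<\lambda\le\frac1{8u_m}. \tag{5}$$

Let ℓ be a multiple of 3 and s ≥ κ+1 an integer. Let G(ℓ,s) be the event that a dam runs from interface 0 to interface 40ℓ with |a_x − sx/ℓ| ≤ 4s throughout.

**Lemma 2.** There is an absolute constant δ_* > 0 with the following property. If P(G(ℓ,s)) > 1 − δ_*, then almost surely there is a doubly infinite dam with all heights at least κ+2, and P(a_0 > ts) ≤ Ce^{−ct}.

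*Proof.* Place a coarse site (i,j), j ≥ 1, at interface 40iℓ and height 20(j+1)s. From it draw three broken lines, indexed by k = 1, 2, 3. Line k rises with slope s/ℓ for a distance 10kℓ and then falls with slope −s/ℓ for a distance (40−10k)ℓ. The three lines end at (i+1,j−1), (i+1,j) and (i+1,j+1).

Prolong each of the six straight legs by 5ℓ at both ends. Call the site *good* if each prolonged leg is followed by a dam to within 4s. By translation and reflection, a site is bad with probability at most 6δ_*. The dependence between sites has a fixed finite range. Hence any U given sites are all bad with probability at most β^U, where β is as small as we wish if δ_* is small.

We now follow Ref. [8]. An *admissible path* is a self-avoiding coarse path whose steps are either (0,1) into a bad site, or (±1,−1). Fix its start or its end. The expected number of admissible paths with U upward and D downward steps is at most

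$$3^{U+D}\beta^U. \tag{6}$$

Let F(i) be one more than the highest row reached in coarse column i by admissible paths from row 0. A path from row 0 to row j has U = D+j. Summing Eq. (6) shows that F(i) has an exponential tail. By construction (i,F(i)) is good and |F(i+1) − F(i)| ≤ 1.

Join the sites (i,F(i)) by broken lines. Rising and falling legs alternate. At distance 5ℓ on either side of a corner, the two prolonged legs are 10s apart, in opposite orders. Their dams therefore cross within 5ℓ of the corner. Corners are at least 10ℓ apart, so we can switch dams at the crossings in order.

The resulting dam stays at height at least 11s. Over coarse column i it stays below 20(F(i)+3)s. ∎

The next lemma shows that nearly linear growth of u_m forces G.

**Lemma 3.** There are absolute constants M ≥ 2 and ω ∈ (0,1) such that, for every p, κ and m ∈ 3N, one of the following holds:

- u_{Mm} ≤ M^{1−ω} u_m;
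- P(G(ℓ,s)) ≥ 1 − δ_*/2, where ℓ = Mm/46 and s = Mu_m/46.

*Proof.* Write M = 46M′ and θ = M^{−ω}. For i ≤ 46, R_{iℓ} is bounded by a sum of iM′ independent copies of R_m. By Eq. (5), this sum has mean at most is and variance at most Cs²/M′. Consequently

$$P(R_{i\ell}>(i+1)s)\le C/M',\qquad E(R_{46\ell}-46s)_+\le Cs/\sqrt{M'}. \tag{7}$$

Suppose the first alternative fails. Then ER_{46ℓ} ≥ 46θs − 2u_m. The second bound in Eq. (7) gives

$$E(46s-R_{46\ell})_+\le\big[46(1-\theta)+C/\sqrt{M'}\big]s .$$

Choose M′ large, and then ω small. With probability at least 1 − δ_*/2, all the following hold, for every 0 ≤ i ≤ 46:

- some dam within [0,46ℓ] climbs from 0 to 45s;
- no dam within [0,iℓ] climbs from 0 to above (i+1)s;
- no dam within [iℓ,46ℓ] climbs from (i−3)s to above 44s.

On [iℓ,(i+1)ℓ] the climbing dam then has height in ((i−3)s, (i+2)s]. It must start before 3ℓ and end after 43ℓ. Its part over [3ℓ,43ℓ] realises a translate of G(ℓ,s). ∎

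Lemma 2 shows that p_c < 1. It also shows that, for plain dams,

$$P_{p_c}(G(\ell,s))\le1-\delta_*\quad\text{for all }\ell,s. \tag{8}$$

Otherwise continuity in p would produce an infinite dam below p_c. Iterating Lemma 3 and using monotonicity, we obtain

$$u_m\le Cm^{1-\omega}\qquad(\text{plain dams},\ p\le p_c). \tag{9}$$

Next let r_m ≤ R_m be the highest port reached at interface m from heights ≤ 0 at interface 0. Put Φ_m(p,λ) = E e^{λr_m}, which is submultiplicative in m. For plain dams and λ > 0,

$$\Phi_m(p,\lambda)<1\quad\Longrightarrow\quad p<p_c. \tag{10}$$

To see this, note that finiteness of Φ_m forces pe^λ < 1. In that range Φ_m is continuous in p, so the inequality persists at a larger p. At that value P(r_{jm} ≥ 0) → 0 as j → ∞. By reflection, a dam from a given port covers jm columns with probability at most 2P(r_{jm} ≥ 0). So there is no infinite dam, which proves Eq. (10).

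We need an exponential form of Durrett's edge inequality [7]. A block of columns maps a set A of incoming ports to a set Q(A) of outgoing ports, and this map preserves unions. Consider independent, identically distributed blocks, each with two coupled maps Q ⊂ Q′. Assume their joint law is invariant under vertical shifts.

**Lemma 4.** Suppose that for every nonempty A bounded above, with probability at least δ, max Q′(A) exceeds both max A and max Q(A). Suppose also that Ee^{λr} ≤ 2 for one Q-block. Then, over k blocks, the two exponential moments satisfy Φ′ ≥ (1+δλ/2)^k Φ.

*Proof.* Replace Q by Q′ one block at a time, from the left. Let A be the set entering the block being replaced. For a set B leaving it, let f(B) be the mean of e^{λ·(highest port)} after the remaining Q-blocks. Put Ψ = f((−∞,0]). Shift invariance gives f((−∞,t]) = e^{λt}Ψ. Before the replacement, the exponential moment is at most 2Ψ E e^{λ max A}.

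Because the maps preserve unions, adding a point to B increases f by less when B is larger. On the event in the hypothesis, with t = max Q′(A),

$$f(Q'(A))-f(Q(A))\ge f((-\infty,t])-f((-\infty,t-1])\ge\lambda\Psi e^{\lambda\max A}.$$

Off that event the difference is nonnegative. Each replacement therefore multiplies the moment by at least 1+δλ/2. ∎

Apply this to single columns coupled at p_c − ε and p_c. The required event occurs if the cell in row max A is open in the first medium and blocked in the second. This has probability ε. Thus, for plain dams and 0 < λ ≤ 1,

$$E_{p_c}e^{\lambda R_m}\le2\quad\Longrightarrow\quad\Phi_m(p_c-\varepsilon,\lambda)\le2e^{-\varepsilon\lambda m/4}. \tag{11}$$

### B. Pinned region and avalanches

We prove Theorem 1(a). At p = p_c, apply Lemma 4 to triples of columns, with Q given by plain dams and Q′ by K-dams. Put a = max A and prescribe the following cells:

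- in columns 1 and 3, rows a,…,a+K−1 are blocked;
- in column 2, rows a−1,…,a+K are open;
- the cells (1,a+K) and (3,a−1) are open.

Plain dams then leave the triple at heights at most a−1. A K-dam passes through the choke (2,a+K−1) and leaves at height a+K. So we may take

$$\delta=p_c^{2K}(1-p_c)^{K+4}\ge e^{-CK}.$$

Now let u_m refer to K-dams and take λ = 1/(8u_m). By Eq. (10), the plain moment at p_c is at least 1. Lemma 4 and Eq. (5) then give 2 ≥ (1+δλ/2)^{m/3}. Hence

$$u_m\ge\delta m/100. \tag{12}$$

If the first alternative of Lemma 3 held at m = 3, 3M, …, 3M^{k−1}, we would have u_{3M^k} ≤ (C+K)M^{k(1−ω)}. This contradicts Eq. (12) once M^{kω} > CK/δ. So the second alternative holds for some ℓ, s ≤ e^{CK}.

The event G(ℓ,s) is increasing and involves at most Cℓs cells. Lowering p by c/(ℓs) reduces its probability by less than δ_*/2. Lemma 2 therefore applies for all p ≥ p_c − e^{−CK}, with a larger C. Since K ≤ 2/η, Lemma 1 gives pinning and the stated bound on the height.

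**Avalanches.** Here constants may depend on p and η. Fix a large integer k. In the construction of Lemma 2, let admissible paths start at (0,k) as well as in row 0. This gives a function F′ with F′(0) > k, and a corresponding dam.

By the height bound and Eq. (6), the following hold except with probability Ce^{−ck}:

- the filled cell has height at most 20ks, so Lemma 1 applies to the new dam;
- F′(i) ≤ 3k for all |i| ≤ k²;
- no admissible path from (0,k) ends at a positive row in a column with |i| ≥ 2k;
- no admissible path with at least k downward steps leads from row 0 to a positive row in a column with |i| ≤ k².

For the third item, such a path would have D ≥ 2k and U ≥ D/2, and Eq. (6) sums to an exponentially small quantity.

Call i an *anchor* if two conditions hold. First, lattice column 40iℓ is blocked in rows 1,…,50s. Second, no admissible path with fewer than k downward steps leads from row 0 to a site (i,j) with j ≥ 1.

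Both events are increasing, and the second has probability at least 1/2. By Harris's inequality, i is an anchor with probability at least p^{50s}/2. Sites at mutual distance 3k are anchors independently. Except with probability Ce^{−ck}, there is thus an anchor in each of [2k,k²] and [−k²,−2k].

At these anchors F′(i) = 1, so the dam crosses the blocked segment. No cell of that column above row 0 can ever be wetted. The avalanche is confined between the two anchors and below the dam, so S ≤ Ck³. This completes the proof of Theorem 1(a). ∎

### C. Moving region

An *open path* is a self-avoiding path with steps up, left or right, all of whose cells except possibly the first are open. Call a cell *deep* if an open path of K−1 steps ends there.

**Lemma 5.** We have p_* < p_c. For p ≥ p₁, a given cell is deep with probability at most Ce^{−c₁K}. Every wet cell of content at most n is deep.

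*Proof.* For plain dams, conditioning on the cell in row 0 gives

$$Er_1=\frac pq-\frac{q^2}{p},$$

which vanishes at p_*. If we add all ports below r₁ to the reached set, r₂ is replaced by a sum of two copies of r₁. The increase is strict with positive probability, because a run in column 2 may face only ports that were not reached. Hence Er₂ < 0 at p_*, and Φ₂(p_*,λ) < 1 for small λ. Equation (10) gives p_* < p_c.

Now explore open paths backwards from a cell, row by row. Bound the rightmost position by allowing entry to each row anywhere to the left of the previous bound. This gives a random walk whose increments have exponential tails and mean q²/p − p/q. The mean is negative for p > p_*. The mirror-image walk bounds the leftmost position. The explored set ends when these walks pass each other, so its diameter has an exponential tail.

Let g(k) be the expected number of cells from which an open path of k steps leads to the origin. Such a path has diameter at least √k − 1, so g(k) ≤ Ck²e^{−c√k} → 0. The van den Berg–Kesten inequality [13] bounds the probability that two increasing events occur on disjoint sets of cells by the product of their probabilities. Splitting a path in two thus gives g(k+k′) ≤ g(k)g(k′). So g decays exponentially, uniformly for p ≥ p₁ by monotonicity.

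Finally, a wet cell of content N < N₀ was directly wetted. It has an earlier-wetted neighbour, to its left, to its right or below it, of content at most N+n. Starting from N ≤ n, this step can be repeated K−1 times. Reversing the steps gives the required open path. ∎

Call a cell *suspect* if it has a deep neighbour. This depends only on cells within distance K. In the limiting state, every open dry cell touching the front has a neighbour of content at most n, and so is suspect. Therefore, if all heights are finite,

$$a_x=\max(h(x),h(x+1))+1 \tag{13}$$

is a plain dam in the medium in which suspect cells also count as blocked. This statement is independent of the order in which cells were wetted, which is how we avoid the lack of monotonicity.

Almost surely, either all heights are finite or none is. Suppose h(x) < ∞ = h(x±1). Infinitely many rows contain an open cell in column x next to a blocked cell in column x±1. The blocked cell is eventually eroded and full, and it wets the open one. This is a contradiction.

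To prove Theorem 1(b), we exclude an infinite dam in the enlarged medium. Put

$$m=\lceil e^{c_1K/4}\rceil,\qquad \varepsilon=p_c-p\ge m^{-\omega/2}.$$

The condition on ε follows from the hypothesis of the theorem if c is small.

Divide the plane of ports into m × m boxes. Call a box *bad* if there is a suspect cell within distance m+2 of it, or if a plain dam starting in it reaches distance m from it. Distances are in the maximum norm.

By Eqs. (5), (9) and (11), a plain dam from a given port reaches horizontal distance m with probability at most 4e^{−cεm^ω}. It reaches vertical distance m within m columns with probability at most 4e^{−cm^ω}. Together with Lemma 5, this gives

$$P(\text{bad})\le Cm^2\left(e^{-c_1K}+e^{-cm^{\omega/2}}\right)\longrightarrow0\qquad(K\to\infty).$$

Badness has a fixed finite range of dependence in units of boxes. For large K, a Peierls count excludes an infinite chain of bad boxes touching at edges or corners.

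An infinite dam in the enlarged medium would give such a chain. Every port that it visits, including the intermediate ports of a vertical step, starts an infinite dam and so lies in a bad box. This proves Theorem 1(b). ∎

### D. Saturated width

The heights form a translation-covariant function of independent columns, and they have finite variance σ² by Theorem 1(a). Approximating h(0) in mean square by functions of finitely many columns shows that its covariance with h(l) tends to zero. Hence W_sat = √2 σ. The upper bound in Eq. (2) follows from Theorem 1(a).

For the lower bound we show that critical dams cannot stay in a thin strip. Let T(H,m) be the event that a plain dam runs from interface 0 to interface m with all heights in [0,H]. The next lemma is an analogue of the lower bounds on cluster width in Refs. [11,12].

**Lemma 6.** There is a constant A such that P_{p_c}(T(H,m)) ≤ 1/4 for all integers H ≥ 1 and m ≥ AH³.

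*Proof.* Let ℓ = 3A′H³, with A′ a large integer, and put c₀ = δ_*/100.

Suppose that both T(H,2ℓ) and {R_ℓ ≥ 2H} have probability greater than 1 − c₀. For 0 ≤ j ≤ 40, ask for a dam across [(j−1)ℓ,(j+1)ℓ] with heights in [jH,(j+1)H]. For 0 ≤ j < 40, ask for a dam within [jℓ,(j+1)ℓ] climbing from jH to (j+2)H. Each climbing dam crosses two consecutive horizontal ones, in order. Switching at the crossings realises G(ℓ,H) with probability greater than 1 − 81c₀. This contradicts Eq. (8).

So one of the two probabilities is at most 1 − c₀. If it is the first, independence of columns gives P(T(H,2jℓ)) ≤ (1−c₀)^j, which suffices.

If it is the second, Eq. (4) gives E_{p_c}e^{λR_ℓ} ≤ 2 for λ = c/H, with c independent of A′. Take ε = (ℓH)^{−1/2}. By Eq. (11),

$$P_{p_c-\varepsilon}(T(H,\ell))\le P_{p_c-\varepsilon}(r_\ell\ge-H)\le Ce^{-c\sqrt{A'}}.$$

The event involves ℓ(H+2) cells. On these cells, the likelihood ratio of the two media has second moment at most (1+Cε²)^{ℓ(H+2)} ≤ C. The Cauchy–Schwarz inequality gives

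$$P_{p_c}(T(H,\ell))^2\le Ce^{-c\sqrt{A'}},$$

which is below 1/16 for large A′. ∎

Now let p₁ ≤ p ≤ p_c, and set

$$H=2\lfloor e^{c_1K/5}\rfloor,\qquad m=\lceil H^{1+\omega}\rceil,\qquad\mu=\lfloor Eh(0)\rfloor .$$

Let Λ be the least multiple of m with Λ ≥ A(2H)³. Consider three events within interfaces 0,…,Λ.

1. No cell in rows μ−H−1,…,μ+H is suspect. By Lemma 5, this fails with probability at most CH⁴e^{−c₁K}, which tends to zero.
2. No plain dam crosses the whole length with heights in [μ−H, μ+H]. By Lemma 6, this fails with probability at most 1/4.
3. In no interval [jm,(j+1)m] does a plain dam climb from μ+H/2 to μ+H, or descend from μ−H/2 to μ−H. By Eqs. (5) and (9), this fails with probability at most CH³exp(−cH^{ω²}), which tends to zero.

For large K all three hold with probability at least 1/2. When they do, the front (13) must satisfy |a_{jm} − μ| > H/2 for some j. Otherwise events 1 and 3 would confine it to the strip and make it a plain dam, contradicting event 2.

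Chebyshev's inequality now gives

$$\frac12\le C\,\frac{\Lambda}{m}\,\frac{\sigma^2}{H^2}\le C\sigma^2H^{-\omega}.$$

Thus σ² ≥ cH^ω, which proves Theorem 2. ∎

### E. Finite systems

We first find a closed plain dam on the ring at p = p_c. Put m = ⌊L/2⌋ and u = u_m. By Eq. (9), u ≤ L for large L. With λ = 1/(16u), Eqs. (5) and (10) and the Cauchy–Schwarz inequality give

$$1\le\Phi_m(p_c,\lambda)\le e^{-1}+\big[2P(r_m\ge-16u)\big]^{1/2}.$$

So P(r_m ≥ −16u) ≥ 1/6. By Eq. (5), a climb from 0 to 12u and a climb from −28u to −16u each have probability at most 1/64. With probability at least 1/8, a dam therefore crosses the m columns with heights in [−28u,12u].

Some particular pair of end ports is then joined within this strip with probability at least cL^{−2}. Follow this connection by its mirror image in the next m columns. If L is odd, add one blocked cell. The result is a closed dam, in a strip of height at most 40L, with probability at least cL^{−4}.

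There are cL⁵ disjoint such strips between heights 2 and L⁶. A closed dam therefore exists there except with probability e^{−cL}. Lowering p by L^{−8} changes any of the relevant cells with probability at most 1/L, and raising p preserves dams. By Lemma 1, this dam stops the front for every η ≥ 0.

Choose K₀ = ⌈C ln L⌉ with C large. For large L we have K₀ < L/2, so the probability bound of Lemma 5 applies on the ring. Except with probability C/L, no open path of K₀−1 steps ends in rows 1,…,L⁶.

On this event, for every η ≤ 1/K₀, every wet cell has content greater than n. It therefore wets all its dry open neighbours, exactly as in DPD. Induction on time proves Theorem 3. ∎

## IV. CONCLUSION

For the automaton of Section II we have established the following.

(i) Any positive evaporation strictly lowers the pinning threshold. For small η and p ≥ p₁, the shift lies between e^{−C/η} and e^{−c/η}.

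(ii) At p_c, ln W_sat is of order 1/η. The width has an essential singularity as η → 0, in contrast with the power laws reported in Refs. [3,5].

(iii) For p ≥ p_c − e^{−C/η}, the large-scale roughness exponent is zero and avalanches have a stretched exponential bound. There is no SOC in this region.

(iv) For small η, wherever pinning is possible with p ≥ p₁, systems of size up to e^{c/η} have exactly the DPD front with high probability. At p_c, an exponent that appears to vary with weak evaporation can only describe a crossover between DPD and a flat front.

Several questions remain open. We have not shown that the region (3) contains a single transition, so an interval of SOC there is not excluded. Our constants are too crude to decide the behaviour at the particular values η ≈ 0.12–0.15 simulated in Ref. [4]. We do not prove motion for p ≤ p_*. Finally, only the pinning statements have been proved for other choices of the content of eroded cells.

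[1] S. V. Buldyrev, A.-L. Barabási, F. Caserta, S. Havlin, H. E. Stanley and T. Vicsek, Phys. Rev. A **45**, R8313 (1992).

[2] L.-H. Tang and H. Leschhorn, Phys. Rev. A **45**, R8309 (1992).

[3] L. A. N. Amaral, A.-L. Barabási, S. V. Buldyrev, S. Havlin and H. E. Stanley, Phys. Rev. Lett. **72**, 641 (1994).

[4] P. B. Sunil Kumar and D. Jana, *Imbibition: An Example of Nonconserved Cellular Automaton*, arXiv:cond-mat/9509047.

[5] P. B. Sunil Kumar and D. Jana, *Nonuniversality in Imbibition*, arXiv:cond-mat/9503060.

[6] M. Dubé, M. Rost and M. Alava, Eur. Phys. J. B **15**, 691 (2000); M. Alava, M. Dubé and M. Rost, Adv. Phys. **53**, 83 (2004).

[7] R. Durrett, Ann. Probab. **12**, 999 (1984).

[8] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, *Lipschitz percolation*, Electron. Commun. Probab. **15**, 14 (2010).

[9] E. Andjel and L. T. Rolla, *On the one-dimensional contact process with enhancements*, arXiv:2312.02059.

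[10] C. Terra, *Monotonicity of the critical point in two-dimensional oriented percolation with enhancement*, arXiv:2502.10315.

[11] R. Durrett, R. H. Schonmann and N. I. Tanaka, Ann. Probab. **17**, 1303 (1989).

[12] H. Duminil-Copin, V. Tassion and A. Teixeira, *The box-crossing property for critical two-dimensional oriented percolation*, arXiv:1610.10018.

[13] J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).
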